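\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\lem@}{}
\newcommand{\redm}{\le_{\mathrm{m}}}
\newcommand{\redtt}{\le_{\mathrm{tt}}}
\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}

\begin{document}

\title{On Higman embeddings that preserve logspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Higman embedding; logspace word problem; logspace normal form; finitely presented group; Diophantine set}
\subjclass[2020]{20F10; 20E06; 68Q15}

\begin{abstract}
We consider Higman's embedding theorem for groups whose word problem lies below polynomial time. We prove that every finitely generated recursively presented group $G$ embeds in a finitely presented group $H$ whose word problem is equivalent to that of $G*\Z$ under logspace many-one reductions, and that $H$ has a normal form computable in logspace if $G$ does. It follows that a finitely generated group has word problem in logspace if and only if it is a subgroup of a finitely presented group with word problem in logspace, and likewise for $\cl{NL}$ and for $\cl{NC}^k$ with $k\ge 2$. It also follows that every recursively enumerable set is equivalent, under logspace truth-table reductions, to the word problem of a finitely presented group.
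\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By Higman's embedding theorem \cite{Higman}, a finitely generated group is a subgroup of a finitely presented group if and only if it is recursively presented. Proofs of this theorem build a computation into the larger group, and a long line of work asks how much harder this must make the word problem. The answer is known up to polynomial time. In this article we determine it up to \emph{logspace}.

\begin{defn}
A function on words is \emph{logspace} if it is computed by a deterministic Turing machine with a read-only input tape, a write-only output tape, and $O(\log n)$ cells of work space on inputs of length $n$. The class of languages decidable by such machines is denoted $\cl{L}$.
\end{defn}

\begin{defn}
For languages $\Lambda$ and $\Lambda'$, write $\Lambda\redm\Lambda'$ if there is a logspace function $f$ such that $w\in\Lambda$ exactly when $f(w)\in\Lambda'$. Write $\Lambda\redtt\Lambda'$ if there is a logspace function taking each $w$ to a list of words, and a logspace algorithm that decides whether $w\in\Lambda$ when it is given $w$ and told which words on the list lie in $\Lambda'$.
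\end{defn}

\begin{defn}
Let $G$ be a group with a finite symmetric generating set, and let $\ov w$ denote the element represented by a word $w$. The \emph{word problem} $\WP(G)$ is the language $\{w\mid \ov w=1\}$. Following Elder, Elston and Ostheimer \cite{EEO}, we say that $G$ has a \emph{logspace normal form} if some logspace function takes each word $w$ to a word that represents $\ov w$ and depends only on $\ov w$. A subgroup of such a group is called \emph{logspace embeddable}.
\end{defn}

As an example, take $\Z\wr\Z$, which is not finitely presented. It lies in the group generated by
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1+x&0\\0&1\end{pmatrix}
\]
over $\mathbb{Q}(x)$. Baumslag \cite{Baumslag} showed that the larger group is finitely presented, and its word problem is in $\cl{L}$ by the theorem of Lipton and Zalcstein \cite{LZ} on linear groups. No such argument applies to $(\Z\wr\Z)\wr\Z$, which has a logspace normal form but is not linear \cite[\S5]{EEO}.

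For general groups, Clapham \cite{Clapham} showed that a Higman embedding can preserve solvability of the word problem. Valiev \cite{Valiev} made the word problem of the larger group polynomial-time reducible to that of the smaller one. This is the closest result to ours that we know. Birget, Olshanskii, Rips and Sapir \cite{BORS} characterized the groups with word problem in $\cl{NP}$ as the subgroups of finitely presented groups with polynomial Dehn function, and Wagner \cite{Wagner} has recently improved their bounds. Olshanskii \cite{Olshanskii} characterized $\cl{PSPACE}$ in the same way using space functions.

A polynomial-time reduction gives no bound inside $\cl{P}$, and Dehn functions and space functions are defined only up to a linear term. So these theorems leave open whether a group with word problem in $\cl{L}$ must embed in a finitely presented group with word problem in $\cl{L}$, or even in $\cl{NC}$. We show that it must. Our main result, Theorem~\ref{thm:main}, is that every finitely generated recursively presented group $G$ embeds in a finitely presented group $H$ with
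\[
\WP(G)\redm \WP(H)\redm \WP(G*\Z)\redtt \WP(G).
\]

The algorithms rest on the method used for free groups and wreath products in \cite[\S\S2, 5]{EEO}. An element that is too large to store is named by the position at which a prefix of the input reaches it, and two names are compared by a logspace test. Such procedures can be composed only a bounded number of times, whereas reductions by Britton's lemma can be nested to any depth. We therefore build $H$ from three HNN extensions that split as semidirect products, so that each can be handled by naming cosets in a single pass.

Three further ideas are borrowed. The last extension is a form of Higman's rope trick \cite[Lemma IV.7.6]{LS}. The use of Diophantine sets in place of machines goes back to Valiev; see \cite[\S IV.7]{LS}. Word problems of free products are treated through a free normal subgroup by Waack \cite{Waack} and by Diekert and Kausch \cite{DK}. Our contribution is a choice of intermediate groups in which every membership problem that arises is in $\cl{L}$, even when $\WP(G)$ is undecidable.

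In Section~\ref{sec:basic} we collect two basic algorithms. In Sections~\ref{sec:central} and~\ref{sec:double} we prove closure properties for the extensions and subgroups that we use. In Section~\ref{sec:dio} we encode the relations of $G$ in a group of affine maps, and in Section~\ref{sec:embed} we construct $H$ and prove the main theorem. In Section~\ref{sec:degrees} we obtain finitely presented groups in every recursively enumerable logspace truth-table degree, including groups with $\cl{L}$-complete and $\cl{NL}$-complete word problem. In Section~\ref{sec:nf} we show that $H$ has a logspace normal form whenever $G$ does.

We make no claim about the Dehn function of $H$, or that $G$ is undistorted in it. We also leave open the analogous theorem for $\cl{NC}^1$. Our group $H$ contains a free group of rank two, whose word problem is not known to lie in that class.

\section{Basic properties of logspace maps}\label{sec:basic}

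Logspace functions have output of polynomial length and are closed under composition \cite[\S2]{EEO}. So an algorithm may list polynomially many words, apply a fixed logspace function to each, and treat the results as its input. Every algorithm below consists of a bounded number of such passes. In particular $\redm$ and $\redtt$ are transitive. Replacing each letter by a fixed word is logspace, so the choice of generators is immaterial, and $\WP(G)\redm\WP(H)$ for finitely generated groups $G\le H$.

\begin{defn}\label{def:map}
Let $K$ and $G$ be finitely generated groups. A subset $Y\subseteq K$ is \emph{logspace} if $\{w\mid \ov w\in Y\}$ is in $\cl{L}$. A map $\theta\colon Y\to G$ is \emph{logspace} if $Y$ is logspace and some logspace function takes each word $w$ with $\ov w\in Y$ to a word representing $\theta(\ov w)$.
\end{defn}

The output word may depend on $w$ and not only on $\ov w$. Thus a map into $G$ can be logspace however hard $\WP(G)$ is.

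For a set $\Omega$, let $F(\Omega)$ be the free group with basis $\{t_\omega\mid\omega\in\Omega\}$. Free reduction in a free group of finite rank is logspace \cite{LO}, \cite[\S2]{EEO}. We need it when the basis elements are known only through equality tests.

\begin{lem}\label{lem:reduce}
Suppose we are given signs $\epsilon_1,\dots,\epsilon_m$ and a table recording which of the elements $\omega_1,\dots,\omega_m\in\Omega$ are equal. Then we can compute in logspace the reduced form of $t_{\omega_1}^{\epsilon_1}\cdots t_{\omega_m}^{\epsilon_m}$, each of its letters being specified by a sign and an index.
\end{lem}
\begin{proof}
Let $\nu(i)$ be the least $j$ with $\omega_j=\omega_i$. Freely reduce the word $\prod_i a^{\nu(i)}b^{\epsilon_i}a^{-\nu(i)}$ in the free group on $a,b$. If the reduced form we seek is $t_{\omega_{j_1}}^{\eta_1}\cdots t_{\omega_{j_l}}^{\eta_l}$, with each $j_r$ in the image of $\nu$, then the result is
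\[
a^{j_1}b^{\eta_1}a^{j_2-j_1}b^{\eta_2}\cdots b^{\eta_l}a^{-j_l},
\]
because this word is reduced and represents the right element. We read off $j_r$ as the $a$-exponent sum of the prefix preceding the $r$th letter $b^{\pm1}$.
\end{proof}

The second algorithm is also well known.

\begin{lem}\label{lem:matrix}
Fix finitely many square matrices of the same size over $\Z[\frac12]$. Given a product of these matrices as a list of factors, we can compute the binary expansions of its entries in logspace.
\end{lem}
\begin{proof}
Scaling the matrices by a fixed power of $2$ only moves the binary point, so assume that they are integral. The entries of a product of $n\ge1$ factors have absolute value less than $2^{cn}$ for some integer constant $c$. The first $cn+1$ primes have $O(\log n)$ bits each, and their product is at least $2^{cn+1}$. Modulo any one of them, the matrix product can be accumulated on the work tape, as in \cite{LZ}.

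By a theorem of Chiu, Davida and Litow \cite{CDL} (see also \cite{HAB}), the binary expansion of an integer $0\le x<p_1\cdots p_r$ can be computed in logspace from its residues modulo the first $r$ primes $p_1,\dots,p_r$. Apply this to an entry plus $2^{cn}$, and then subtract $2^{cn}$.
\end{proof}

\section{Closure under centralizing extensions}\label{sec:central}

In this section we treat the HNN extensions from which $H$ is built. In the first two the stable letter commutes with a subgroup. In the third it does so up to a factor from $G$.

\begin{defn}
Let $D$ be a subgroup of a group $M$, and let $\psi\colon D\to G$ be a homomorphism. Define $M(D,\psi)$ to be the quotient of $(M\times G)*\langle s\rangle$ by the relations
\[
dsd\inv=s\,\psi(d)\qquad(d\in D).
\]
When $G$ is trivial we write $M_D$ for this group.
\end{defn}

Put $s_m=msm\inv$ for $m\in M$. Since $M$ commutes with $G$, we have
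\begin{equation}\label{eq:twist}
s_{md}=s_m\,\psi(d)\qquad(m\in M,\ d\in D).
\end{equation}

\begin{lem}\label{lem:split}
Let $T$ be any set of representatives for the left cosets of $D$ in $M$. Then $M$ and $G$ embed in $M(D,\psi)$, and
\[
M(D,\psi)=(G*F(T))\rtimes M,
\]
where $F(T)$ is free on $\{s_x\mid x\in T\}$.
\end{lem}
\begin{proof}
Let $R$ be the free product of $G$ with a free group on symbols $\sigma_x$, $x\in T$. For $x\in T$ and $d\in D$ define $\sigma_{xd}=\sigma_x\psi(d)$. Then $\sigma_{md}=\sigma_m\psi(d)$ for all $m\in M$ and $d\in D$.

Let $\alpha_m$ be the endomorphism of $R$ that fixes $G$ and sends $\sigma_x$ to $\sigma_{mx}$ for $x\in T$. Since $\alpha_m(\sigma_{xd})=\sigma_{mx}\psi(d)=\sigma_{mxd}$, we have $\alpha_m(\sigma_{m'})=\sigma_{mm'}$ for all $m'\in M$. Hence $m\mapsto\alpha_m$ is an action by automorphisms, and we may form $R\rtimes M$.

In this group $M$ commutes with $G$, and $d\sigma_1d\inv=\sigma_1\psi(d)$ for $d\in D$. So $s\mapsto\sigma_1$ extends the identity maps of $M$ and $G$ to a homomorphism $M(D,\psi)\to R\rtimes M$. Conversely, $\sigma_x\mapsto s_x$ defines a homomorphism on $R$. By \eqref{eq:twist} it sends every $\sigma_m$ to $s_m$, so it extends to $R\rtimes M$. These two homomorphisms are inverse to each other on generators.
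\end{proof}

For trivial $G$ we will write the extension as $K_B$ and its stable letter as $t$. The lemma then reads
\[
K_B=F(K/B)\rtimes K,\qquad t_{kB}=ktk\inv .
\]
Each element is uniquely a product $fk$ with \emph{free part} $f\in F(K/B)$ and \emph{base part} $k\in K$. By the \emph{letters} of $f$ we mean the cosets that occur in its reduced form. If $K$ is finitely presented and $B$ is finitely generated, then $K_B$ is finitely presented.

\begin{lem}\label{lem:collect}
Let $B$ be a subgroup of a finitely generated group $K$, and let $w$ be a word in $t^{\pm1}$ and the generators of $K$. Let $v$ be obtained from $w$ by deleting all letters $t^{\pm1}$, and let $v_i$ be the part of $v$ that precedes the $i$th deleted letter. Then $\ov w$ has base part $\ov v$. Given the answers to all questions of the form $\ov{v_j\inv v_i}\in B$, we can compute in logspace the reduced form of the free part, each letter being specified by one of the words $v_i$.
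\end{lem}
\begin{proof}
If the deleted letters are $t^{\epsilon_1},\dots,t^{\epsilon_m}$, then
\[
\ov w=t_{\ov{v_1}B}^{\epsilon_1}\cdots t_{\ov{v_m}B}^{\epsilon_m}\,\ov v .
\]
The answers tell us which of these cosets are equal, so Lemma~\ref{lem:reduce} applies.
\end{proof}

We call this procedure \emph{collecting} $w$. It runs in logspace if $B$ is logspace. If moreover $\WP(K)\in\cl{L}$, then $\WP(K_B)\in\cl{L}$. Taking $B=1$ recovers the following known fact; compare \cite{Waack,DK}.

\begin{cor}\label{cor:freeprod}
$\WP(G*\Z)\redtt\WP(G)$ for every finitely generated group $G$.
\end{cor}

\begin{prop}\label{prop:twisted}
Let $M$ and $G$ be finitely generated, with $G\ne1$ and $\WP(M)\in\cl{L}$. If the homomorphism $\psi\colon D\to G$ is a logspace map, then
\[
\WP(M(D,\psi))\redm\WP(G*\Z)\redm\WP(M(D,\psi)).
\]
\end{prop}
\begin{proof}
The second reduction holds because $\langle G,s\rangle\cong G*\Z$ by Lemma~\ref{lem:split}.

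For the first, let $z$ generate $\Z$, fix $1\ne g\in G$, and put
\[
c_j=(z^{2j-1}gz^{1-2j})(z^{2j}gz^{-2j})\qquad(j\ge1).
\]
The conjugates $z^iGz^{-i}$ generate their free product. Hence $G,c_1,c_2,\dots$ generate the free product of $G$ with a free group on the $c_j$.

Let $w$ be a word in $s^{\pm1}$ and the generators of $M$ and $G$. Let $v$ be the word formed by the letters of $w$ that come from $M$, and let $v_i$ be the part of $v$ that precedes the $i$th occurrence $s^{\epsilon_i}$ of $s^{\pm1}$. Since $M$ commutes with $G$,
\begin{equation}\label{eq:rho}
\ov w=\rho\,\ov v,
\end{equation}
where $\rho$ is obtained from $w$ by deleting the letters from $M$ and replacing the $i$th occurrence $s^{\epsilon_i}$ by $s_{\ov{v_i}}^{\epsilon_i}$. If $\ov v\ne1$, then $\ov w\neq1$ and we output $z$.

Otherwise, let $\nu(i)$ be the least $j$ with $\ov{v_j\inv v_i}\in D$, and compute a word $u_i$ for $\psi(\ov{v_{\nu(i)}\inv v_i})$. By \eqref{eq:twist}, $s_{\ov{v_i}}=s_{\ov{v_{\nu(i)}}}\,\ov{u_i}$. The elements $\ov{v_j}$ with $j$ in the image of $\nu$ lie in distinct cosets of $D$, so they can be included in the set $T$ of Lemma~\ref{lem:split}. Output the word obtained from $w$ by deleting the letters from $M$ and replacing the $i$th occurrence $s^{\epsilon_i}$ by $(c_{\nu(i)}u_i)^{\epsilon_i}$. It is trivial in $G*\Z$ if and only if $\rho=1$.
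\end{proof}

\section{Closure under doubling}\label{sec:double}

To apply Proposition~\ref{prop:twisted} we need logspace homomorphisms into $G$. In this section we show how to lift one from a subgroup $A\le K$ to the \emph{double} $\langle A,tAt\inv\rangle\le K_B$.

For $Y\subseteq K/B$, let $\Alt(Y)$ be the subgroup of $F(Y)$ generated by the elements $t_yt_{y'}\inv$ with $y,y'\in Y$. Call a word \emph{alternating over $Y$} if its letters lie in $Y$ and its exponents are $+1,-1,+1,\dots$, in this order. The empty word is included. Alternating words of even length are closed under products, inverses and free cancellation. So an element lies in $\Alt(Y)$ exactly when its reduced form is alternating over $Y$ and has even length.

If a homomorphism $\varphi\colon A\to G$ is trivial on $A\cap B$, then there is a well-defined map
\[
\varphi^B\colon AB\to G,\qquad \varphi^B(ab)=\varphi(a).
\]
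It is constant on left cosets of $B$, and we also regard it as a map on $AB/B$.

\begin{lem}\label{lem:double}
Let $K$ and $G$ be finitely generated, let $A,B\le K$, and put $Y=AB/B$.
\begin{enumerate}
\item In $K_B$ we have $\langle A,t\rangle=F(Y)\rtimes A$ and $\langle A,tAt\inv\rangle=\Alt(Y)\rtimes A$. If $A$, $B$ and $AB$ are logspace, then so are these two subgroups.
\item If $\varphi\colon A\to G$ is a homomorphism that is trivial on $A\cap B$, then
\begin{equation}\label{eq:prime}
\varphi'(t_{y_1}^{\epsilon_1}\cdots t_{y_m}^{\epsilon_m}a)=\varphi^B(y_1)^{\epsilon_1}\cdots\varphi^B(y_m)^{\epsilon_m}\varphi(a)
\end{equation}
defines a homomorphism $\varphi'\colon\langle A,tAt\inv\rangle\to G$ that equals $\varphi$ on $A$ and is trivial on $tAt\inv$. If $A$, $B$ and $\varphi^B$ are logspace, then so is $\varphi'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $A$ normalizes $F(Y)$ and $\Alt(Y)$. For $a\in A$ we have
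\[
ata\inv=t_{aB},\qquad tat\inv=t_Bt_{aB}\inv\,a,
\]
and the two decompositions follow. To test membership, collect the input. Then check that the base part lies in $A$, that each letter is represented by an element of $AB$, and, for the double, that the exponents alternate and the length is even.

(2) Let $\Phi\colon F(Y)\to G$ be the homomorphism with $\Phi(t_y)=\varphi^B(y)$. Since $\varphi^B(ay)=\varphi(a)\varphi^B(y)$, we have
\[
\Phi(a\,t_yt_{y'}\inv\,a\inv)=\varphi(a)\,\Phi(t_yt_{y'}\inv)\,\varphi(a)\inv .
\]
So $\Phi$ and $\varphi$ combine to a homomorphism on $\Alt(Y)\rtimes A$, which is $\varphi'$. It sends $tat\inv$ to $\varphi(a)\inv\varphi(a)=1$. To compute it, collect the input and apply the algorithm for $\varphi^B$ to each letter and to the base part.
\end{proof}

We will double twice, so we must show that the hypotheses of Lemma~\ref{lem:double} hold again after the first step. From now on the first stable letter is called $\zeta$.

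\begin{lem}\label{lem:product}
Let $W$ and $G$ be finitely generated, and let $A,C,U\le W$ satisfy $A\cap C=A\cap U=1$. Let $\varphi\colon A\to G$ be a homomorphism that is trivial on the subset $A\cap CU$. In $W_U$ put
\[
A_1=\langle A,\zeta A\zeta\inv\rangle,\qquad B=\langle C,\zeta\rangle,
\]
and let $\varphi_1\colon A_1\to G$ be the homomorphism $\varphi'$ of Lemma~\ref{lem:double}.
\begin{enumerate}
\item The map $\varphi_1$ is trivial on $A_1\cap B$, and $a\zeta a\inv\zeta\inv\in B$ for all $a\in A\cap CU$.
\item Suppose that the sets $A$, $C$, $U$, $CU$, the map $\varphi^U\colon AU\to G$, and the map $AC\to W$, $ac\mapsto a$, are all logspace. Then $A_1$, $B$ and $\varphi_1^B\colon A_1B\to G$ are logspace.
\end{enumerate}
\end{lem}
\begin{proof}
Put $Y=AU/U$ and $Y'=CU/U$, so that $A_1=\Alt(Y)\rtimes A$ and $B=F(Y')\rtimes C$.

(1) An element of $A_1\cap B$ has trivial base part, and all of its letters lie in $Y\cap Y'$. Each such letter is $aU$ for some $a\in A\cap CU$, so $\varphi^U$ is trivial on it. Now apply \eqref{eq:prime}. For the second claim, note that $a\zeta a\inv\zeta\inv=\zeta_{aU}\zeta_U\inv\in F(Y')$.

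(2) By Lemma~\ref{lem:double}, $A_1$, $B$ and $\varphi_1$ are logspace. Collect the input as $fk$. The elements of $A_1B$ are the products
\[
f_1a\cdot f_2c=f_1(af_2a\inv)\cdot ac\qquad(f_1\in\Alt(Y),\ a\in A,\ f_2\in F(Y'),\ c\in C).
\]
So we reject unless $k\in AC$. Otherwise $k=ac$ for unique $a$ and $c$, and we compute a word for $a$. Then $fk\in A_1B$ if and only if $f\in\Alt(Y)F(aY')$.

Write the reduced form of $f$ as $f'f''$, where $f''$ is the longest suffix with all letters in $aY'$. This suffix can be found in logspace, since $uU\in aY'$ exactly when $a\inv u\in CU$. We claim that $f\in\Alt(Y)F(aY')$ if and only if $f'$ is alternating over $Y$.

Suppose that $f\in f_1F(aY')$ with $f_1\in\Alt(Y)$. Then $f_1=f'f_3$ for some reduced word $f_3$ over $aY'$. As $f'$ does not end with a letter from $aY'$, the word $f'f_3$ is reduced. So $f'$ is a prefix of the reduced form of $f_1$, and is alternating over $Y$.

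Conversely, suppose that $f'$ is alternating over $Y$. Put $f_1=f'$ if its length is even, and $f_1=f'\zeta_{aU}\inv$ if its length is odd. Since $aU\in Y\cap aY'$, in both cases $f_1\in\Alt(Y)$ and $f\in f_1F(aY')$. This proves the claim.

The condition on $f'$ can be checked in logspace because $AU$ is logspace. When it holds we have $fk\in f_1aB$, so $\varphi_1^B(fk)=\varphi_1(f_1a)$. We write out a word for $f_1a$ and apply the algorithm for $\varphi_1$.
\end{proof}

\section{Diophantine sets and affine groups}\label{sec:dio}

Let $G=F(X)/N$ be a nontrivial recursively presented group, with $X$ finite. In this section we construct $W$, $A$, $C$, $U$ and $\varphi$ that satisfy the hypotheses of Lemma~\ref{lem:product}, in such a way that the relations of $G$ can be read from $A\cap CU$. We use the following theorem of Davis, Matiyasevich, Putnam and Robinson; see \cite{Davis}. Its form over $\Z$ follows from the usual one by Lagrange's four-square theorem.

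\begin{thm}\label{thm:mrdp}
For every recursively enumerable set $N\subseteq\Z^n$ there is a polynomial $P(x,y)$ in $n+\ell$ variables, with integer coefficients, such that $x\in N$ if and only if $P(x,y)=0$ for some $y\in\Z^\ell$.
\end{thm}

Embed $F(X)$ in $\mathrm{SL}_2(\Z)\subseteq\Z^4$. Then $N$ is a recursively enumerable subset of $\Z^4$, and we fix a polynomial $P$ for it. Since the identity matrix $I$ lies in $N$, we may translate the variables $y$ and assume that $P(I,0)=0$. Put
\[
E=F(X)\times\Z^\ell,\qquad S=\{e\in E\mid P(e)=0\},
\]
and let $\pi\colon E\to G$ be the homomorphism $\pi(r,y)=rN$. The projection of $S$ to $F(X)$ is exactly $N$. We write $1$ for the identity $(I,0)$ of $E$.

Let $V$ be the additive group of polynomials over $\Z[\frac12]$ in the variables $x,y$ that have total degree at most $\deg P$. Regarding $x$ as a $2\times2$ matrix, let $e=(r,z)\in E$ act on $V$ by
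\[
(e\cdot Q)(x,y)=Q(r\inv x,\,y-z).
\]
Let $h$ generate an infinite cyclic group that acts on $V$ by multiplication by $2$. (This element is needed only for the normal forms in Section~\ref{sec:nf}.) Define
\[
W=\bigl(V\rtimes(E\times\langle h\rangle)\bigr)\times E .
\]
We write $\tau_Q$ for $Q\in V$ viewed as an element of the first factor, so that $e\tau_Qe\inv=\tau_{e\cdot Q}$ and $h\tau_Qh\inv=\tau_{2Q}$. Every $k\in W$ can be written uniquely as
\[
k=(e\,\tau_Q\,h^j,\ e')\qquad(e,e'\in E,\ Q\in V,\ j\in\Z).
\]
We call $e,Q,j,e'$ the \emph{coordinates} of $k$.

\begin{lem}\label{lem:coords}
The group $W$ is finitely presented. From a word for $k\in W$ we can compute in logspace normal forms for $e$ and $e'$, the integer $j$, and the binary expansions of $Q(1)$ and of the coefficients of $Q$. In particular $\WP(W)\in\cl{L}$.
\end{lem}
\begin{proof}
Let $V_\Z\le V$ consist of the polynomials with integer coefficients. It is free abelian of finite rank and invariant under $E$, so $V_\Z\rtimes E$ is finitely presented. The first factor of $W$ is the ascending HNN extension of this group along the endomorphism that doubles $V_\Z$ and fixes $E$. Hence $W$ is finitely presented.

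The coordinates $e$, $e'$ and $j$ are homomorphisms, so they are obtained by substitution, and $E$ has a logspace normal form \cite[\S\S2, 3]{EEO}. Let $W$ act on $V$ by affine maps, with $\tau_Q$ acting as translation by $Q$, with $E\times\langle h\rangle$ acting as above, and with the second factor acting trivially. In the basis of monomials this action is given by matrices over $\Z[\frac12]$. The coordinate $Q$ is the image of $0$ under $(e\inv,1)k$, so Lemma~\ref{lem:matrix} applies. Finally, $Q(1)$ is the sum of a fixed set of coefficients.
\end{proof}

Let $V_0=\{Q\in V\mid Q(1)=0\}$, and let $\delta\colon E\to W$ be the injective homomorphism $\delta(e)=(\tau_P\inv e\,\tau_P,\ e)$. Define
\[
A=\delta(E),\qquad C=E\times1,\qquad U=(V_0\rtimes\langle h\rangle)\times E,
\]
and define $\varphi\colon A\to G$ by $\varphi(\delta(e))=\pi(e)$. These three subgroups are finitely generated. For $U$ this holds because $V_0$ is the union of the conjugates of $V_0\cap V_\Z$ by powers of $h$.

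\begin{lem}\label{lem:base}
We have $A\cap CU=\delta(S)$, and $W,A,C,U,\varphi$ satisfy all the hypotheses of Lemma~\ref{lem:product}, including those of part (2).
\end{lem}
\begin{proof}
In coordinates,
\begin{align*}
k\in U&\iff e=1\text{ and }Q(1)=0,\\
k\in C&\iff Q=0,\ j=0\text{ and }e'=1,\\
k\in CU&\iff Q(1)=0.
\end{align*}
So these three sets are logspace by Lemma~\ref{lem:coords}. Next,
\[
\delta(e)=(e\,\tau_{P-e\inv\cdot P},\ e),\qquad (P-e\inv\cdot P)(1)=P(1)-P(e)=-P(e).
\]
Hence $A\cap U=A\cap C=1$ and $A\cap CU=\delta(S)$. Since $\pi(S)=1$, the map $\varphi$ is trivial on $A\cap CU$.

The homomorphism $k\mapsto e'$ is trivial on $C$, the homomorphism $k\mapsto e$ is trivial on $U$, and each is a left inverse of $\delta$. Therefore
\begin{align*}
k\in A&\iff\delta(e')\inv k=1,\\
k\in AC&\iff\delta(e')\inv k\in C,\\
k\in AU&\iff\delta(e)\inv k\in U.
\end{align*}
In the second case the factor of $k$ in $A$ is $\delta(e')$, and in the third case $\varphi^U(k)=\pi(e)$. Words for all these elements are obtained from a word for $k$ by substitution.
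\end{proof}

None of these algorithms searches for a solution of $P=0$. The values of $y$ are always read from the input word. This is why they are efficient for every $N$.

\section{The embedding theorem}\label{sec:embed}

We keep the notation of Section~\ref{sec:dio} and form two centralizing extensions, with stable letters $\zeta$ and $t$:
\begin{align*}
K&=W_U,& A_1&=\langle A,\zeta A\zeta\inv\rangle,& B&=\langle C,\zeta\rangle,\\
M&=K_B,& D&=\langle A_1,tA_1t\inv\rangle .
\end{align*}
By Lemmas~\ref{lem:product} and~\ref{lem:base}, $\varphi_1\colon A_1\to G$ is trivial on $A_1\cap B$. So Lemma~\ref{lem:double} gives a homomorphism $\psi=\varphi_1'\colon D\to G$. For all $e\in E$ it satisfies
\begin{equation}\label{eq:psi}
\psi(\delta(e))=\pi(e),\qquad
\psi(\zeta\delta(e)\zeta\inv)=\psi(t\delta(e)t\inv)=\psi(t\zeta\delta(e)\zeta\inv t\inv)=1 .
\end{equation}
We define
\[
H=M(D,\psi).
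\]

\begin{lem}\label{lem:M}
The group $M$ is finitely presented, $\WP(M)\in\cl{L}$, and $\psi$ is a logspace map.
\end{lem}
\begin{proof}
The group $W$ is finitely presented and the subgroups $U$ and $B$ are finitely generated, so $K$ and $M$ are finitely presented. By Lemmas~\ref{lem:product} and~\ref{lem:base}, the subgroups $U$, $A_1$, $B$ and the map $\varphi_1^B$ are logspace. Since $\WP(W)\in\cl{L}$, two applications of Lemma~\ref{lem:collect} give $\WP(K)\in\cl{L}$ and $\WP(M)\in\cl{L}$. Lemma~\ref{lem:double}(2) shows that $\psi$ is logspace.
\end{proof}

\begin{lem}\label{lem:fp}
The group $H$ is finitely presented.
\end{lem}
\begin{proof}
Let $\widehat F$ be a new copy of $F(X)$, and write $\widehat r$ for the copy of $r\in F(X)$. Fix a finite generating set of $E$. Let $\widetilde H$ be the quotient of $(M\times\widehat F)*\langle s\rangle$ by the following relations, for each generator $e=(r,y)$:
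\begin{equation}\label{eq:pres}
\begin{gathered}
\delta(e)\,s\,\delta(e)\inv=s\,\widehat r,\\
s\text{ commutes with }\ \zeta\delta(e)\zeta\inv,\quad t\delta(e)t\inv,\quad t\zeta\delta(e)\zeta\inv t\inv .
\end{gathered}
\end{equation}
This group is finitely presented. We show that it is $H$.

Let $\Gamma$ be the set of pairs $(m,q)\in M\times\widehat F$ such that $msm\inv=sq$ in $\widetilde H$. Since $M$ commutes with $\widehat F$, the set $\Gamma$ is a subgroup. It follows that \eqref{eq:pres} holds for every $e\in E$.

Now let $r\in N$. Choose $y$ with $e=(r,y)\in S$, and put
\[
b=\delta(e)\cdot\zeta\delta(e)\inv\zeta\inv .
\]
By \eqref{eq:pres}, both $(b,\widehat r)$ and $(tbt\inv,1)$ lie in $\Gamma$. But $\delta(e)\in A\cap CU$, so $b\in B$ by Lemma~\ref{lem:product}(1), and hence $tbt\inv=b$. Therefore $\widehat r=1$ in $\widetilde H$.

So $\widetilde H$ is also the quotient of $(M\times G)*\langle s\rangle$ by the relations \eqref{eq:pres}. By \eqref{eq:psi}, these say that $dsd\inv=s\psi(d)$ for all $d$ in a generating set of $D$. By the subgroup argument above they imply the same for all $d\in D$. Thus $\widetilde H=H$.
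\end{proof}

\begin{thm}\label{thm:main}
Every finitely generated recursively presented group $G$ embeds in a finitely presented group $H$ such that
\[
\WP(H)\redm\WP(G*\Z)\redm\WP(H).
\]
In particular, $\WP(G)\redm\WP(H)\redtt\WP(G)$.
\end{thm}
\begin{proof}
If $G$ is trivial, take $H=\Z$. Otherwise take $H=M(D,\psi)$. It contains $G$ by Lemma~\ref{lem:split} and is finitely presented by Lemma~\ref{lem:fp}. The reductions follow from Lemma~\ref{lem:M}, Proposition~\ref{prop:twisted} and Corollary~\ref{cor:freeprod}.
\end{proof}

\begin{cor}\label{cor:classes}
Let $\mathcal C$ be one of the classes $\cl{L}$, $\cl{NL}$, $\cl{LOGCFL}$, $\cl{DSPACE}(\log^kn)$ with $k\ge1$, or logspace-uniform $\cl{NC}^k$ with $k\ge2$. A finitely generated group has word problem in $\mathcal C$ if and only if it is a subgroup of a finitely presented group with word problem in $\mathcal C$.
\end{cor}
\begin{proof}
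A group with decidable word problem is recursively presented, so it suffices to recall that each class is closed under $\redtt$. For the deterministic classes this follows by composition, since logspace functions are computable in $\cl{NC}^2$. The classes $\cl{NL}$ and $\cl{LOGCFL}$ are closed under complement \cite{Immerman,Szelepcsenyi,BCDRT}. For them we guess the answer to each query when it is needed, and verify the guess.
\end{proof}

\section{Degrees of word problems}\label{sec:degrees}

Every recursively enumerable Turing degree contains the word problem of a finitely presented group, by work of Fridman, Clapham and Boone; see \cite{Boone}. Collins \cite{Collins} proved the same for truth-table degrees. Theorem~\ref{thm:main} gives the logspace version.

\begin{thm}\label{thm:degrees}
For every recursively enumerable language $\Lambda\subseteq\{a,b\}^*$ there is a finitely presented group $H$ with $\Lambda\redm\WP(H)\redtt\Lambda$.
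\end{thm}
\begin{proof}
Let $J$ be the free group on $a,b,c$, and let $J'$ be its subgroup generated by $\{ucu\inv\mid u\in\Lambda\}$. The group $G=J_{J'}$, with stable letter $t$, is recursively presented. By Theorem~\ref{thm:main} it suffices to show that $\Lambda\redm\WP(G)\redtt\Lambda$.

Regard $J$ as the centralizing extension of $\langle a,b\rangle$ over the trivial subgroup, with stable letter $c$. An element of $J$ lies in $J'$ exactly when its base part is trivial and each letter of its free part, written as a reduced word in $a,b$, lies in $\Lambda$. So membership in $J'$ reduces to $\Lambda$ under $\redtt$. Lemma~\ref{lem:collect} now gives $\WP(G)\redtt\Lambda$.

Conversely, an element of $J$ commutes with $t$ if and only if it lies in $J'$, by Lemma~\ref{lem:split}. Hence $u\in\{a,b\}^*$ lies in $\Lambda$ if and only if $t\,ucu\inv\,t\inv\,uc\inv u\inv$ is trivial in $G$.
\end{proof}

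\begin{cor}
For each of the classes $\cl{L}$, $\cl{NL}$ and $\cl{LOGCFL}$ there is a finitely presented group whose word problem is complete for that class under uniform $\cl{AC}^0$ reductions. For each $k\ge1$ there is a finitely presented group whose word problem lies in $\cl{DSPACE}(\log^{k+1}n)$ but not in $\cl{DSPACE}(\log^kn)$.
\end{cor}
\begin{proof}
Include $a,b,c,t$ among the generators of $H$. The reduction from $\Lambda$ then only copies and inverts its input, so it is in uniform $\cl{AC}^0$. Take $\Lambda$ to be a complete language, or a language given by the space hierarchy theorem, and use closure under $\redtt$.
\end{proof}

For earlier work on separating space classes by word problems, see Lakin and Thomas \cite{LT}.

\section{Normal forms}\label{sec:nf}

In this section we show that the same group $H$ inherits a logspace normal form from $G$. For this we need canonical names for cosets, in place of names that depend on the input.

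\begin{defn}
A subgroup $B$ of a finitely generated group $K$ has a \emph{logspace transversal} if there is a logspace function $\rep_B$ such that, for each word $w$, the word $\rep_B(w)$ represents an element of $\ov wB$ and depends only on this coset.
\end{defn}

A logspace transversal for the trivial subgroup is a logspace normal form. A subgroup with a logspace transversal is logspace, since we can compare $\rep_B(w)$ with the value of $\rep_B$ on the empty word. Once $K$ has a logspace normal form, we obtain a transversal by computing any word for an element of $\ov wB$ that depends only on the coset, and then taking its normal form.

\begin{lem}\label{lem:nfW}
The subgroups $1$, $U$, $C$ and $A$ of $W$ have logspace transversals.
\end{lem}
\begin{proof}
Compute the coordinates of $k=(e\tau_Qh^j,e')$ by Lemma~\ref{lem:coords}. We spell $\tau_Q$ by binary expansions, as is done for solvable Baumslag--Solitar groups in \cite[\S8]{EEO}. Take the monomials $\mu$ in a fixed order. If the coefficient of $\mu$ in $Q$ is $\pm(2^{i_1}+\dots+2^{i_r})$ with $i_1<\dots<i_r$, write
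\[
(h^{i_1}\tau_\mu^{\pm1}h^{-i_1})\cdots(h^{i_r}\tau_\mu^{\pm1}h^{-i_r}).
\]
Together with $h^j$ and the normal forms for $e$ and $e'$, this gives a logspace normal form for $W$.

The coset $kU$ determines the pair $(e,Q(1))$, and it contains $(e\tau_{Q(1)},1)$, where $Q(1)$ is regarded as a constant polynomial. We choose this element. In $kC$ we choose $k(e\inv,1)$, the unique element with trivial coordinate $e$. In $kA$ we choose $k\delta(e')\inv$, the unique element with trivial coordinate $e'$.
\end{proof}

\begin{lem}\label{lem:nfext}
Let $A$ and $B$ be subgroups of any finitely generated group $K$. Suppose that $1$, $A$ and $B$ have logspace transversals and that $AB$ is logspace. Then the subgroups $1$, $\langle A,t\rangle$ and $\langle A,tAt\inv\rangle$ of $K_B$ have logspace transversals.
\end{lem}
\begin{proof}
Collect the input as $fk$. For the normal form, spell each letter $t_{\ov uB}^{\pm1}$ of $f$ as $\rep_B(u)\,t^{\pm1}\rep_B(u)\inv$, and append the normal form of $k$.

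For either of the other two subgroups, the coset of $fk$ has image $kA$ in $K$. Let $x\in kA$ be the element chosen by $\rep_A$, and put $Y=xAB/B$. We can test in logspace whether a letter lies in $Y$, since $uB\in Y$ exactly when $x\inv u\in AB$. By Lemma~\ref{lem:double}(1), the elements of the coset that have base part $x$ form the set $fF(Y)x$ in the first case and $f\Alt(Y)x$ in the second. So it suffices to choose an element of $fF(Y)$, or of $f\Alt(Y)$, that depends only on this set and on $x$.

The set $fF(Y)$ has a unique shortest element, obtained by deleting from $f$ its longest suffix with letters in $Y$. For $f\Alt(Y)$, put $y_0=xB$ and $Y_0=Y\setminus\{y_0\}$. Let $\theta$ be the automorphism of $F(K/B)$ that sends $t_y$ to $t_yt_{y_0}$ for $y\in Y_0$ and fixes the other basis elements. The elements $t_yt_{y_0}\inv$ with $y\in Y_0$ generate $\Alt(Y)$, so $\theta(\Alt(Y))=F(Y_0)$. We apply $\theta$ to $f$, reduce, take the shortest element of $\theta(f)F(Y_0)$, and apply $\theta\inv$. Each of these steps is logspace.
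\end{proof}

\begin{thm}\label{thm:nf}
If $G$ has a logspace normal form, then so does the finitely presented group $H$ of Theorem~\ref{thm:main}.
\end{thm}
\begin{proof}
We may assume that $G\ne1$, and we use the notation of Section~\ref{sec:embed}. The sets $CU$ and $AU$ are logspace by Lemma~\ref{lem:base}. So Lemmas~\ref{lem:nfW} and~\ref{lem:nfext} give logspace transversals for $1$, $B$ and $A_1$ in $K=W_U$. The set $A_1B$ is logspace by Lemma~\ref{lem:product}. So Lemma~\ref{lem:nfext} gives logspace transversals for $1$ and $D$ in $M=K_B$. Let $T$ be the set of elements chosen by $\rep_D$.

Given a word $w$, write $\ov w=\rho\,\ov v$ as in \eqref{eq:rho}, and let $x_i\in T$ be represented by $\rep_D(v_i)$. By \eqref{eq:twist} we have $s_{\ov{v_i}}=s_{x_i}\psi(x_i\inv\ov{v_i})$. Since $\psi$ is logspace, we can compute words for elements $g_0,\dots,g_m\in G$ with
\[
\rho=g_0\,s_{x_1}^{\epsilon_1}\,g_1\cdots s_{x_m}^{\epsilon_m}\,g_m .
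\]
Putting $p_i=g_0\cdots g_{i-1}$, we get
\[
\ov w=(p_1s_{x_1}p_1\inv)^{\epsilon_1}\cdots(p_ms_{x_m}p_m\inv)^{\epsilon_m}\cdot p_{m+1}\cdot\ov v .
\]

The kernel of the retraction $G*F(T)\to G$ is free on the elements $ps_xp\inv$ with $p\in G$ and $x\in T$. Such an element has a canonical name, consisting of the normal form of $p$ and the word chosen by $\rep_D$ for $x$. We compare these names and reduce the product of the first $m$ factors by Lemma~\ref{lem:reduce}. We then output the reduced product, spelling each letter $(pxsx\inv p\inv)^{\pm1}$ with the two words in its name, followed by the normal forms of $p_{m+1}$ and $\ov v$. By Lemma~\ref{lem:split}, the output depends only on $\ov w$.
\end{proof}

\begin{cor}
A group is logspace embeddable if and only if it is a subgroup of a finitely presented group with a logspace normal form.
\end{cor}
\begin{proof}
A finitely generated group with a logspace normal form has decidable word problem, so it is recursively presented and Theorem~\ref{thm:nf} applies.
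\end{proof}

In particular, this applies to the iterated wreath products of copies of $\Z$ and to the finitely generated free solvable groups, which are logspace embeddable by \cite[\S\S5, 9]{EEO}.

\end{document}
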